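\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}[Theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\newcommand{\C}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\UU}{\mathfrak U}
\newcommand{\g}{\mathfrak g}
\newcommand{\II}{\mathbb I}
\newcommand{\sS}{\mathsf S}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}

\begin{document}
\title[Fullness for cyclotomic oriented Brauer categories]{Fullness of the categorical action for cyclotomic oriented Brauer categories}
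\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Rui and Song proved that the locally finite dimensional modules over a cyclotomic oriented Brauer category categorify the tensor product of a lowest and a highest weight module. We show that the action of the Kac--Moody 2-category, extended by supersymmetric functions in the dots, has dense image in the spaces of natural transformations. In positive characteristic, if the two sets of parameters meet the same $\mathbb Z$-orbits, this action is fully faithful after completion. In all cases the blocks are the weight subcategories. For every indecomposable symmetrizable Kac--Moody algebra of affine or indefinite type, we also prove that the center of each block of the corresponding categorification is a completed ring of symmetric functions.
\end{abstract}
\maketitle

\section{Introduction}
We work over an algebraically closed field $\Bbbk$ of characteristic $p\ge0$. Algebras, categories and functors are linear over $\Bbbk$.

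Choose $\mathbf u,\mathbf u'\in\Bbbk^\ell$, and let $A$ be the locally unital algebra of the cyclotomic oriented Brauer category $\mathcal{OB}(\mathbf u,\mathbf u')$ of \cite{BCNR}. Put
\[
\II_{\mathbf u}=\bigcup_j(u_j+\mathbb Z1_\Bbbk),\qquad \II=\II_{\mathbf u}\cup\II_{\mathbf u'},\qquad \omega_{\mathbf u}=\sum_j\omega_{u_j}.
\]
Joining $i$ to $i+1$ turns $\II$ into the Dynkin diagram of a Kac--Moody algebra $\g$, with root lattice $Q$ and fundamental weights $\omega_i$. Gao, Rui and Song \cite[Theorem~1.1]{GRS} proved that the category $\C=A\text{-lfdmod}$ of locally finite dimensional modules is a tensor product categorification of $\tilde V(-\omega_{\mathbf u'})\otimes V(\omega_{\mathbf u})$, in the sense of Losev and Webster \cite{LW}. The case $\ell=1$ is due to Brundan \cite{Br3}. As explained in \cite{GRS}, the theorem also follows from \cite{BSW} and \cite{We1}. The latter paper treats all symmetrizable $\g$, and Lee \cite{Lee} has recently found the crystals of these categorifications.

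The core of the theorem is a 2-functor from the Kac--Moody 2-category $\UU$ to the weight subcategories $\C_\lambda$. The results above do not say which natural transformations come from $\UU$, and \cite{GRS} obtains only a necessary condition for two simple modules to lie in the same block. Our purpose is to settle both questions.

Let $\sS$ be the tensor product of copies of the ring of symmetric functions, one for each $i\in\II$. It maps to the center of $\C_\lambda$ by evaluating supersymmetric functions at the nilpotent parts of the dots. The bubbles of $\UU$ act through $\sS$. So, for words $G,G'$ in the functors $E_i,F_i$ with source $\C_\lambda$ and a common target, there is a map
\begin{equation}\label{Phi}
\Phi:\ U(G,G'):=\Hom_\UU(G,G')\otimes_{\End_\UU(1_\lambda)}\sS\longrightarrow\Nat(G,G');
\end{equation}
see subsection~\ref{taut}. Its source is a graded free $\sS$-module with a basis of diagrams. We write $\widehat U(G,G')$ and $\widehat\sS$ for the products of the graded pieces. The main result is as follows.

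\begin{Theorem}\label{main}
The tensor product categorification $\C=A\text{\rm-lfdmod}$ has the following properties, where $\lambda$ ranges over $\omega_{\mathbf u}-\omega_{\mathbf u'}+Q$.
\begin{itemize}
\item[(1)] The map $\Phi$ has dense image: on any given finitely generated module, each natural transformation $G\to G'$ agrees with an element of $U(G,G')$.
\item[(2)] If $p>0$ and $\II_{\mathbf u}=\II_{\mathbf u'}$, then $\Phi$ induces isomorphisms $\widehat U(G,G')\cong\Nat(G,G')$ for all $\lambda,G,G'$. In particular, the center of $\C_\lambda$ is $\widehat\sS$. For all other parameters, $\Phi$ has a kernel for some $\lambda$.
\item[(3)] The blocks of $\C$ are the non-zero weight subcategories $\C_\lambda$.
\end{itemize}
\end{Theorem}

The proof applies equally to $\mathbf u$ and $\mathbf u'$ of different lengths, that is, to generalized cyclotomic quotients of the degenerate Heisenberg category of any central charge \cite{BSW}. In case (2), $\C$ categorifies the algebra which acts as well as the module: the graded projective functors on $\C$ categorify the modified quantum group (Corollary~\ref{K0}).

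We deduce Theorem~\ref{main}(2) from a result on Webster's categorification $\C(\mu|\nu)$ of $\tilde V(-\nu)\otimes V(\mu)$. Say that a dominant weight $\mu$ satisfies (Z) if the center of every cyclotomic quiver Hecke algebra $R^\mu_\beta$ consists of symmetric polynomials in the dots.

\begin{Theorem}\label{general}
Let $\g$ be an indecomposable symmetrizable Kac--Moody algebra of affine or indefinite type. Let $\C=\C(\mu|\nu)$, where neither $V(\mu)$ nor $V(\nu)$ is one dimensional, and let $\lambda\in\mu-\nu+Q$.
\begin{itemize}
\item[(1)] The map $\Phi$ is injective for all $G,G'$. The category $\C_\lambda$ is a block, and its center is $\widehat\sS$.
\item[(2)] If $\g$ is affine and $\mu,\nu$ satisfy {\rm(Z)}, then $\widehat U(G,G')\cong\Nat(G,G')$ for all $G,G'$.
\end{itemize}
\end{Theorem}

Condition (Z) is the center conjecture for cyclotomic quiver Hecke algebras; see \cite{SVV,HS,HMSW}. In the setting of Theorem~\ref{main} it is a theorem of Brundan \cite{Br1}. Theorem~\ref{general}(1) does not use it. We have not proved the analogue of Theorem~\ref{general}(2) in indefinite type.

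The closest earlier results concern centers. Supersymmetric central elements of walled Brauer algebras appear in \cite{SS}. Hirota \cite{Hi} proved that they exhaust the center of each walled Brauer algebra when $p=0$. For $\ell=1$, $p=0$ and $G=G'=1_\lambda$, his theorem is finer than Theorem~\ref{main}(1). The blocks for a single highest weight factor in type $A$ are given in \cite{Br1,LM}. The model for Theorem~\ref{main}(2) is Bernstein and Gelfand's description of natural transformations between projective functors \cite{BG}.

In section~2 we recall the facts we need on $\UU$ and $\C(\mu|\nu)$. In section~3 we move central elements along root strings and prove Theorem~\ref{general}(1). In section~4 we pass from the center to arbitrary words and prove Theorems~\ref{general}(2) and~\ref{main}.

\section{Generalized cyclotomic quotients}
From now on, $\g$ is any symmetrizable Kac--Moody algebra whose diagram $\II$ has finitely many components, each with finitely many vertices or of type $A_\infty$. The simple roots are linearly independent, $W$ is the Weyl group, $\lambda_i=\langle h_i,\lambda\rangle$ and $(\alpha_i,\lambda)=d_i\lambda_i$. A weight is \emph{trivial} if all $\lambda_i$ vanish. Elements of $\II$ are called colors.

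\subsection{The 2-category $\UU$}
Let $\UU$ be the graded Kac--Moody 2-category \cite{KL3,Ro,Br2} attached to homogeneous quiver Hecke polynomials $q_{ij}(u,v)$. Its 1-morphisms are words $G1_\lambda$ in the letters $E_i,F_i$. We write $F_\bi=F_{i_1}\cdots F_{i_m}$, and similarly $E_\bi$. Juxtaposition is horizontal composition and $\circ$ is vertical composition. Direct summands and divided powers are taken in the Karoubi envelope. We use the following facts.

\begin{itemize}
\item[(U1)] Every word $G$ has a two-sided adjoint $G^*$. The cup and the cap between $1_\lambda$ and $E_iF_i1_\lambda$ have degree $d_i(1-\lambda_i)$. Those for $F_iE_i1_\lambda$ have degree $d_i(1+\lambda_i)$. A dot $x$ of color $i$ has degree $2d_i$ and slides along cups and caps.
\item[(U2)] For $i\ne j$, the sideways crossing $E_iF_j\to F_jE_i$ is an isomorphism of degree $0$ which commutes with dots. For $i=j$, the same holds modulo 2-morphisms factoring through copies of $1_\lambda$. Moreover $E_iF_i1_\lambda\cong F_iE_i1_\lambda\oplus1_\lambda^{\oplus\lambda_i}$ if $\lambda_i\ge0$, and $F_iE_i1_\lambda\cong E_iF_i1_\lambda\oplus1_\lambda^{\oplus-\lambda_i}$ if $\lambda_i\le0$, with the copies of $1_\lambda$ shifted in degree.
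\item[(U3)] The algebra $\End_\UU(1_\lambda)$ is a polynomial algebra in bubbles, and $\Hom_\UU(G1_\lambda,G'1_\lambda)$ is free over it. A basis consists of one reduced diagram for each matching, with any number of dots at one chosen point of each strand \cite{KL3,We2}. In particular $\End_\UU(F_\gamma1_\lambda)=R_\gamma\otimes\End_\UU(1_\lambda)$, where $R_\gamma$ is the quiver Hecke algebra and $F_\gamma$ is the sum of the $F_\bi$ of weight $-\gamma$.
\item[(U4)] There is a series $B_i(u)$ over $\End_\UU(1_\lambda)$, with leading term in $\Bbbk^\times u^{-\lambda_i}$, whose coefficient of $u^{-r-1}$ for $r\ge0$ is the bubble $1_\lambda\to E_iF_i1_\lambda\to1_\lambda$ with $r$ dots. The non-leading coefficients of these series are the polynomial generators in (U3). Moving $B_i(u)$ from the left of $F_j$ to its right multiplies it by $(u-x)^2$ if $j=i$, and by $q_{ij}(u,x)^{-1}$ otherwise, up to a non-zero scalar. For $E_j$ the factors are inverted; see \cite[\S3]{BD}.
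\item[(U5)] If $0\le k\le n=\lambda_i$, then \cite[\S5]{KLMS}
\[
E_i^{(k)}F_i^{(k)}1_\lambda\cong\bigoplus_{j=0}^k\begin{bmatrix}n\\k-j\end{bmatrix}_iF_i^{(j)}E_i^{(j)}1_\lambda .
\]
The summands with $j=0$ are embedded by the thick cup decorated with the Schur polynomials $s_\pi$, where $\pi$ has at most $k$ rows and $n-k$ columns.
\end{itemize}

By (U2), every word is a summand of a finite sum of shifted words $E_\bj F_\bi$, none of which has more letters $E$ than the given word. The same holds with $F_\bi E_\bj$ in place of $E_\bj F_\bi$.

\subsection{The category $\C(\mu|\nu)$}
Let $\mu,\nu$ be dominant weights and put $\kappa=\mu-\nu$. The generalized cyclotomic quotient $\cH=\cH(\mu|\nu)$ is the graded 2-representation generated by an object $P$ of weight $\kappa$, subject to the following relations: $x^{\mu_i}=0$ on $F_iP$, $x^{\nu_i}=0$ on $E_iP$, and bubbles of positive degree vanish on $P$. Let $\C=\C(\mu|\nu)$ be its category of locally finite dimensional modules. The objects $GP$ of $\cH$ are projective generators of $\C$, and words act on $\C$ by exact functors.

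Put $\C^\uparrow=\C(\mu|0)$ and $\C^\downarrow=\C(0|\nu)$. They categorify $V(\mu)$ and the lowest weight module $\tilde V(-\nu)$, and $\C^\uparrow_{\mu-\beta}$ is the category of finite dimensional $R^\mu_\beta$-modules \cite{KK,BD}. For an extremal weight $\tau$ of either module, the weight subcategory is the category of finite dimensional vector spaces. We denote its simple object by $v_\tau$. A \emph{stratum} of weight $\xi+\eta$ is a pair $(\xi,\eta)$, where $\xi$ is a weight of $\tilde V(-\nu)$ and $\eta$ is a weight of $V(\mu)$.

We need the following part of the theorem that $\C$ is a tensor product categorification.

\begin{Theorem}[{\cite[\S5]{We1}; see also \cite[\S6]{Lee}, and \cite{GRS} for $A$}]\label{tpc}
The morphism spaces of $\cH$ are finite dimensional. For each stratum there is an exact fully faithful functor $\Delta:\C^\downarrow_\xi\boxtimes\C^\uparrow_\eta\to\C_{\xi+\eta}$, and $P=\Delta(v_{-\nu}\boxtimes v_\mu)$. The object $E_i\Delta(M\boxtimes M')$ has a filtration with the two sections $\Delta(E_iM\boxtimes M')$ and $\Delta(M\boxtimes E_iM')$. The same holds for $F_i$.
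\end{Theorem}

A \emph{$\Delta$-flag} is a finite filtration with sections $\Delta(M\boxtimes M')$. Objects of $\cH$ have $\Delta$-flags, and an object with a $\Delta$-flag is killed by high powers of $E_i$ and $F_i$. For $w\in W$ set
\[
P_w=\Delta(v_{-w\nu}\boxtimes v_\mu).
\]
This is a summand of some $E_\bj P$, and $\End(P_w)=\Bbbk$.

Each argument below has a \emph{mirror image}, obtained by exchanging $E$ with $F$ and $\mu$ with $\nu$, and negating weights.

\subsection{Tautological transformations}\label{taut}
Natural transformations between words are the same on $\cH$ and on $\C$. Let $N^d(G,G')$ be the space of those which are homogeneous of degree $d$. Put $N=\bigoplus_dN^d$ and $Z_\lambda=N(1_\lambda,1_\lambda)$. Since morphism spaces in $\cH$ are finite dimensional, $\Nat(G,G')=\prod_dN^d(G,G')$. For the same reason, a central element of non-zero degree is nilpotent on each object of $\cH$. Hence
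\begin{equation}\label{kill}
Z^d_\lambda\text{ kills every }P_w\text{ of weight $\lambda$ if }d\ne0 .
\end{equation}
By exactness, a natural transformation which vanishes on an object also vanishes on its subquotients.

Let $\sS$ be the ring of symmetric functions in alphabets $S=(S_i)_{i\in\II}$, with the variables in $S_i$ of degree $2d_i$. We use plethystic notation. Thus $f(S\pm X)$ means that each variable in $X$ is added to, or subtracted from, the alphabet of its color. If $X$ is non-empty and of color $i$, then
\begin{equation}\label{free}
f(S\pm X)=f(S)\quad\Longrightarrow\quad f\text{ does not involve }S_i .
\end{equation}
To see this, iterate the identity and then put $S_i=0$.

Let $f\in\sS$ act on $GP$ as $f(X-Y)$, where $X$ and $Y$ consist of the dots on the letters $F$ and $E$ of $G$. This operator commutes with dots and with quiver Hecke crossings. It commutes with cups and caps because the two dots cancel. So $f$ defines an element of $Z_\lambda$, and
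\begin{equation}\label{slide}
fF_i=f(S+x),\qquad fE_i=f(S-x).
\end{equation}
Here and below, a function of $S$ and of the dots on a word is read with $\sS$ acting at the source of the word.

Let $\Omega_i(u;S)\in\sS[[u^{-1}]]$ be the series which, on finite alphabets, equals
\[
\prod_{t\in S_i}(1-t/u)^2\prod_{j\ne i}\prod_{t\in S_j}\frac{q_{ij}(u,0)}{q_{ij}(u,t)} .
\]
By (U4), $B_i(u)$ acts on $\C_\lambda$ as its leading term times $\Omega_i(u;S)$. This formula gives the homomorphism $\End_\UU(1_\lambda)\to\sS$ in \eqref{Phi}, and $\Phi(\phi\otimes f)=\phi\circ Gf$.

\begin{Defn}
A natural transformation is \emph{tautological} if it lies in the image of $\Phi$. It is \emph{tautological on} an object, or on a set of objects, if it agrees there with a single tautological transformation.
\end{Defn}

By \eqref{slide}, tautological transformations are closed under both compositions. The tautological elements of $Z_\lambda$ are those coming from $\sS$.

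\begin{Lemma}\label{reduce}
Let $\mathcal M$ be a full subcategory of $\cH$ in weight $\lambda$. Consider the map from $U(G,G')$ to the natural transformations between the restrictions of $G$ and $G'$ to $\mathcal M$. It is a direct summand of a finite sum of shifts of the corresponding maps for pairs $(F_\bi1_\lambda,F_\bj1_\lambda)$. These pairs and shifts depend only on the letters of $G,G'$ and on the integers $\lambda_i$.
\end{Lemma}
\begin{proof}
By adjunction, replace $(G,G')$ by $(1_\lambda,G^*G')$. Write $G^*G'$ as a summand of a sum of words $E_\bk F_\bj$, and apply adjunction again.
\end{proof}

\section{Centers and blocks}
\subsection{Jumps}
A \emph{jump} of color $i$ and size $k$ is a 1-morphism $F_i^{(k)}1_\lambda$ with $0\le k\le\lambda_i$, or $E_i^{(k)}1_\lambda$ with $0\le k\le-\lambda_i$. In terms of the target $\sigma$, the upper bounds on $k$ become $k\ge-\sigma_i$ and $k\ge\sigma_i$, respectively. So every sufficiently high divided power with a given target is a jump. Composites of jumps $F_i^{(k)}$ correspond to the piecewise dominant sequences of \cite{HS}. By (U5), $1_\lambda$ is a summand of $J^*J$ for each jump $J$ with source $\lambda$.

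\begin{Lemma}\label{jump}
Let $J=F_i^{(k)}1_\lambda$ be a jump. Every $\theta\in N^d(J,J)$ is uniquely a finite sum
\[
\theta=\sum_\pi s_\pi\circ Jz_\pi+\sum_a\Theta_a(\theta_a),
\]
with $\pi$ as in {\rm(U5)} and $z_\pi\in Z_\lambda$. Here $\theta_a\in N(J_a,J_a)$ has degree less than $d$, and $J_a=F_i^{(j)}1_{\lambda+j\alpha_i}$ is a jump with $j\ge1$. The $\Theta_a$ are fixed linear maps which preserve tautological transformations. If $\theta_a$ vanishes on $E_i^jM$, then $\Theta_a(\theta_a)$ vanishes on $M$.
\end{Lemma}
\begin{proof}
Identify $N(J,J)$ with $N(1_\lambda,J^*J)$ and decompose by (U5). Then identify $N(J_a,J_a)$ with $N(1_\lambda,F_i^{(j)}E_i^{(j)})$ by $\theta_a\mapsto\theta_aE_i^{(j)}\circ\mathrm{cup}$. With $n=\lambda_i$, the number $(d-\deg\theta_a)/d_i$ is at least
\[
k(n-k)+j(n+j)-(k-j)(n-k+j)=2j(n-k+j)>0.\qedhere
\]
\end{proof}

The next result is our main tool. It reduces the vanishing of central elements to their vanishing on the objects $P_w$.

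\begin{Prop}\label{vanish}
Let $\cN$ be a class of objects of $\C$ which contains all $P_w$ and is closed under finite direct sums and subquotients. Assume the following condition and its mirror image.
\begin{itemize}
\item[$(*)$] If $F_i^{(k)}1_\lambda$ is a jump, $M\in\C_\lambda$ has a $\Delta$-flag, and $E_i^jM\in\cN$ for all $j\ge0$, then $F_i^{(k)}M\in\cN$.
\end{itemize}
Then $\cN$ contains every object of $\cH$.
\end{Prop}
\begin{proof}
We first show that $\Delta(v\boxtimes M)\in\cN$ for all $v=v_{-w\nu}$ and $M\in\C^\uparrow_{\mu-\beta}$, by induction on the height of $\beta$. The case $\beta=0$ is a hypothesis. For $\beta\ne0$, we may take $M$ to be the projective cover of a simple object $L$. Choose $i$ with $E_iL\ne0$, and let $b$ be maximal with $E_i^bL\ne0$. If $M'$ is the projective cover of $E_i^bL$, then $M$ is a summand of $F_i^bM'$. By $\mathfrak{sl}_2$-theory, the weight $\eta$ of $M'$ satisfies $\eta_i\ge b$.

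Let $a$ be maximal with $v'=E_i^{(a)}v\ne0$. Then $v'=v_\xi$ is extremal, $E_iv'=0$ and $\xi_i\ge a$. Put $M''=\Delta(v'\boxtimes M')$. By induction, $E_i^jM''=\Delta(v'\boxtimes E_i^jM')$ lies in $\cN$ for all $j\ge0$. Since $F_i^{(a+b)}1_{\xi+\eta}$ is a jump, $(*)$ gives $F_i^{a+b}M''\in\cN$. This object has the section $\Delta(F_i^av'\boxtimes F_i^bM')$, which completes the induction.

Call $M\in\cH$ good if $F_\bi M\in\cN$ for all $\bi$, including the empty sequence. We have just shown that $P$ is good. It remains to prove that $E_iM$ is good whenever $M$ is. By (U2), $F_\bi E_iM$ is a summand of a sum of $E_iF_\bi M$ and objects $F_\bj M$. As $F_\bi M$ is good, it is enough to prove that $E_iM\in\cN$ for every good $M$.

Let $\sigma$ be the weight of $E_iM$, and put $n=\sigma_i$. If $n\le1$, then $E_i1_{\sigma-\alpha_i}$ is a jump, and the mirror image of $(*)$ applies. Suppose $n\ge2$. The case just treated gives $E_iF_i^mM\in\cN$ for $m\ge n$. Hence $F_i^mE_iM\in\cN$ for $m\ge n$, by (U2). Using the jump $E_i^{(n)}1_{s_i\sigma}$, we get $E_i^{(n)}F_i^nE_iM\in\cN$. By (U5), this object has $E_iM$ as a summand.
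\end{proof}

For $\nu=0$, the vanishing of the center in negative degrees is due to \cite{SVV}.

\begin{Cor}\label{neg}
For every jump $J$ with source $\lambda$, we have $N^d(J,J)=0$ if $d<0$, and $N^0(J,J)=JZ_\lambda^0$. In particular $Z^d_\lambda=0$ for $d<0$.
\end{Cor}
\begin{proof}
Let $\cN$ consist of the objects killed by all central elements of negative degree. Suppose that $M\in\C_\lambda$ has a $\Delta$-flag and that $E_i^jM\in\cN$ for all $j\ge0$. Then, for every jump $J=F_i^{(k)}1_\lambda$, each $\theta\in N(J,J)$ of negative degree vanishes on $M$. This follows from Lemma~\ref{jump} by induction on the least $j$ with $E_i^jM=0$.

Taking $\theta=zJ$ gives $(*)$, and the mirror image is proved in the same way. By \eqref{kill} and Proposition~\ref{vanish}, all central elements of negative degree are zero. The first paragraph now applies to every $M\in\cH$, so $N^d(J,J)=0$ for $d<0$. Lemma~\ref{jump} then gives the assertion in degree $0$.
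\end{proof}

\subsection{Faithfulness}
\begin{Prop}\label{faithful}
Suppose that $\II$ is finite. Fix $d$ and words $G,G'$ with source $\lambda$. There is a finite set $B\subset Q$ such that $\Phi$ is injective in degrees at most $d$ whenever $\C_{\lambda+\beta}\ne0$ for all $\beta\in B$. The set $B$ depends only on $d$, on the letters of $G,G'$ and on the integers $\lambda_i$.
\end{Prop}
\begin{proof}
Each of the following steps reduces the assertion to finitely many earlier instances, chosen in terms of the stated data only.

\emph{Step 1: $G=G'=1_\lambda$.} We use induction on $d$. In degree $0$ we only need $\C_\lambda\ne0$. Let $f\in\sS$ have degree $d>0$ and act as zero. For a color $i$, take $J=F_i^{(k)}1_{\lambda+k\alpha_i}$ with $k=d+|\lambda_i|$. By \eqref{slide},
\[
0=fJ=f(S+X)=\sum_\pi f_\pi(S)s_\pi(X),
\]
and all $\pi$ which occur are allowed in (U5). By Lemma~\ref{jump}, each $f_\pi$ acts as zero on $\C_{\lambda+k\alpha_i}$. By induction, $f_\pi=0$ for $\pi\ne\emptyset$. So $f$ does not involve $S_i$, by \eqref{free}. As $i$ is arbitrary, $f=0$.

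\emph{Step 2: the subalgebra $\sS[x_1,\dots,x_m]$ of $U(F_\bi,F_\bi)$.} We use induction on $m$. Let $F_i1_\tau$ be the leftmost letter, with dot $x_1$. Add $s$ dots to this strand and close it up on the left. Up to a non-zero scalar, this turns $g\in\sS[x_1,\dots,x_m]$ into the coefficient $c_s(g)$ of $u^{-s-1}$ in
\[
g(u,x_2,\dots,x_m)\,u^{-\tau_i}\,\Omega_i(u;S+x_2+\dots+x_m).
\]
Suppose that $g\ne0$ and $c_s(g)=0$ for all $s\ge0$. Then the series is a polynomial in $u$ of degree $\deg_{x_1}g-\tau_i$. Specialize each $S_j$ to $n$ independent variables. For large $n$ the polynomial remains non-zero, and it is divisible by $\prod_{t\in S_i}(u-t)^2$. This contradicts the bound on its degree. Thus the linear maps $c_s$ have no common kernel. In degrees at most $d$, finitely many of them have no common kernel. If $g$ acts as zero, so does each $c_s(g)$, and induction applies.

\emph{Step 3: the general case.} By Lemma~\ref{reduce}, it suffices to treat $U(F_\gamma,F_\gamma)=R_\gamma\otimes\sS$. The algebra $R_\gamma$ is free over its center, which consists of symmetric polynomials, and it becomes a matrix algebra over the fraction field of the center \cite{KL1,Ro}. Clear the denominators in a set of matrix units to obtain elements $e_{rs}\in R_\gamma$. The maps $\phi\mapsto\sum_te_{tr}\phi e_{st}$ take values in $Z(R_\gamma)\otimes\sS$, have no common kernel, and preserve $\ker\Phi$. Now apply Step 2.
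\end{proof}

\begin{Lemma}\label{weights}
Under the hypotheses of Theorem~\ref{general}, $\C_\sigma\ne0$ for all $\sigma\in\kappa+Q$. Hence $\Phi$ is injective. If $\g$ is affine with null root $\delta$ and $\tau\in\mu+Q$, then $\tau-n\delta$ is a weight of $V(\mu)$ for $n\gg0$.
\end{Lemma}
\begin{proof}
A dominant weight $\mu-\beta$ is a weight of $V(\mu)$ if all coefficients of $\beta\in Q$ are positive \cite[Proposition~11.2]{Kac}. In the affine case $\tau$ has positive level, so it is conjugate to a dominant weight. This proves the last assertion. In the indefinite case there is $\delta\in Q$ with positive coefficients and $\langle h_i,\delta\rangle<0$ for all $i$ \cite[Theorem~4.3]{Kac}. The same assertion holds for this $\delta$, since $\tau-n\delta$ is dominant for $n\gg0$. Apply it to both $\mu$ and $\nu$. We find that $(\sigma-\mu+n\delta,\mu-n\delta)$ is a stratum for $n\gg0$. Injectivity follows from Proposition~\ref{faithful}.
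\end{proof}

\subsection{Blocks}
Let $z\in Z_\sigma^0$ and let $J$ be a jump with target $\sigma$. By Corollary~\ref{neg}, $zJ=Jz_J$ for a unique central element $z_J$ of degree $0$. We shall use the following consequence of $\mathfrak{sl}_2$-theory. If $\eta$ and $\eta-a\alpha_i$ are weights of an integrable module and $a\ge0$, then $f_i^a$ and $e_i^a$ give non-zero maps between the two weight spaces.

We first need the case of one factor, which is the indecomposability of $R^\mu_\beta$ discussed in \cite{HS}. In the setting of Theorem~\ref{main} it is contained in \cite{Br1}. We include an argument which works in any type.

\begin{Lemma}\label{onefactor}
If $\nu=0$ or $\mu=0$, then $Z^0_\lambda=\Bbbk$ whenever $\C_\lambda\ne0$.
\end{Lemma}
\begin{proof}
Assume $\nu=0$, and use induction on the height of $\mu-\lambda$. Let $z\in Z_\lambda^0$ with $\lambda\ne\mu$. If $\lambda_i<0$, take $J=F_i^{(-\lambda_i)}1_{s_i\lambda}$. Then $z_J$ is a scalar and $1_\lambda$ is a summand of $JJ^*$, so $z$ is a scalar.

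Suppose that $\lambda$ is dominant. We claim that, if $\lambda<\tau\le\mu$, then $\tau_k>0$ for some $k$ in the support of $\tau-\lambda$. Write $\mu-\lambda=\sum m_j\alpha_j$ and $\tau-\lambda=\sum t_jm_j\alpha_j$, summing over the support of $\mu-\lambda$, so that $0\le t_j\le1$. If $t_k$ is maximal, then
\[
\tau_k=\lambda_k+\sum_j t_jm_j\langle h_k,\alpha_j\rangle\ge(1-t_k)\lambda_k+t_k\mu_k\ge0 .
\]
So $\tau_k=0$ forces $\mu_k=0$, and $t_j=t_k$ for all neighbors $j$ of $k$ in the support. If this happened for every such $k$, then $\mu$ would vanish on a component of the support of $\mu-\lambda$. That is impossible for a weight $\lambda$ of $V(\mu)$, and the claim follows.

If $\lambda+\alpha_i$ is a weight, then $zF_i$ is a scalar $c_i$ by induction. A chain from $\tau$ is a sequence of weights of $V(\mu)$ descending from $\tau$ to $\lambda$ by simple roots. Its value is $c_i$ if the last root is $\alpha_i$. We show by induction on the weight $\tau>\lambda$ that chains from $\tau$ exist and all have the same value.

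Take $k$ as in the claim. Then $\tau-\alpha_k$ is a weight, so some chain begins with $\alpha_k$. If another chain begins with $\alpha_j$, $j\ne k$, then $\tau'=\tau-\alpha_j-\alpha_k$ is a weight and $\tau'\ge\lambda$. If $\tau'>\lambda$, both chains have the value of a chain from $\tau'$, by induction. If $\tau'=\lambda$, then $E_jF_k1_{\lambda+\alpha_k}\cong F_kE_j1_{\lambda+\alpha_k}$ is non-zero because $F_k1_\tau$ is a jump. So there is a non-zero morphism $F_jM\to F_kM'$ in $\C_\lambda$, and $c_j=c_k$.

Taking $\tau=\mu$, we see that $z$ acts by one scalar on all objects $F_\bi P$ of weight $\lambda$. These generate $\C_\lambda$.
\end{proof}

\begin{Prop}\label{zero}
Under the hypotheses of Theorem~\ref{general}, $Z^0_\sigma=\Bbbk$ for all $\sigma\in\kappa+Q$.
\end{Prop}
\begin{proof}
By Corollary~\ref{neg} and Lemma~\ref{onefactor}, the center of $\C_\xi^\downarrow\boxtimes\C_\eta^\uparrow$ is local. So $z\in Z^0_\sigma$ has a single generalized eigenvalue $c_z(\xi,\eta)$ on its image under $\Delta$. If $J=F_i^{(a+b)}$ is a jump with target $\sigma$ and $a,b\ge0$, then Theorem~\ref{tpc} gives
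\begin{equation}\label{link}
c_z(\xi-a\alpha_i,\eta-b\alpha_i)=c_{z_J}(\xi,\eta)
\end{equation}
whenever both pairs are strata. The mirror image holds for $E_i^{(a+b)}$. We claim that $c_z$ is constant.

Suppose first that $W\sigma$ contains no antidominant weight. Starting from $\sigma$, run through the colors cyclically, and apply $s_i$ whenever the current weight $\tau$ has $k=\tau_i>0$. This process never stops. Every color is used infinitely often. Otherwise, since $\II$ is connected, some color $i$ would be used finitely often while a neighbor is used infinitely often, and $\tau_i$ would tend to infinity.

At each step, replace $z$ by $z_J$, where $J=E_i^{(k)}1_{s_i\tau}$. Replace a stratum $(\xi,\eta)$ of weight $\tau$ by $(\xi-a\alpha_i,\eta-(k-a)\alpha_i)$, where $a\le k$ is maximal such that $\xi-a\alpha_i$ is a weight. This is again a stratum, because $a<k$ implies $a\ge\xi_i$ and hence $k-a\le\eta_i$. By the mirror image of \eqref{link}, the eigenvalue does not change. If $\xi\ne-\nu$, then $\xi-\alpha_i$ is a weight for some $i$. Therefore $\xi$ eventually becomes $-\nu$. Any two strata of weight $\sigma$ thus end up equal, which proves the claim in this case. If $W\sigma$ contains no dominant weight, use the mirror image.

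In the remaining case, $W\sigma$ contains a dominant weight $\sigma^+$ and an antidominant weight $\sigma^-$. By \cite[Theorem~4.3]{Kac}, there is a combination $h$ of the $h_i$ with positive coefficients such that $\langle h,\alpha_j\rangle\le0$ for all $j$. Then $0\le\langle h,\sigma^+\rangle\le\langle h,\sigma^-\rangle\le0$, so $\sigma$ is trivial. The weights $\sigma+\alpha_i$ are not trivial. Hence $zF_i$ has a single generalized eigenvalue $c_i$, by the previous case. By Lemma~\ref{weights}, $E_iF_j1_{\sigma+\alpha_j}\ne0$, so $c_i=c_j$. If $(\xi,\eta)$ has weight $\sigma$, then $\langle h,\eta\rangle\ge\langle h,\mu\rangle>0$. So $\xi_i=-\eta_i<0$ for some $i$, and $(\xi+\alpha_i,\eta)$ is a stratum. Now \eqref{link} gives $c_z(\xi,\eta)=c_i$, and the claim is proved.

The elements $z$ with $c_z=0$, in all weights, kill every $P_w$ and are stable under $z\mapsto z_J$. The class of objects which they all kill satisfies the hypotheses of Proposition~\ref{vanish}. So they are zero.
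\end{proof}

\subsection{Flat central elements}
In this subsection we assume the hypotheses of Theorem~\ref{general}. By Lemma~\ref{weights}, we may regard $U$ as a subspace of $N$. Fix $d>0$, and suppose that $Z^e_\lambda=\sS^e$ for all $e<d$ and all $\lambda\in\kappa+Q$.

By Corollary~\ref{neg}, Lemma~\ref{jump} and induction on $e$, the spaces $N^e(J,J)$ with $e<d$ are tautological for all jumps $J$. Let $z\in Z^d_\sigma$, and let $J$ be a jump with target $\sigma$ and set of dots $X$. Lemma~\ref{jump} and (U3) now give
\begin{equation}\label{transport}
zJ=Jz_J+g_J(S;X),\qquad g_J(S;0)=0,
\end{equation}
where $z_J$ is central of degree $d$ and $g_J$ is symmetric in $X$.

We shall use the following observation. Let $G$ be a composite of jumps with source $\lambda$. Let $g$ be a polynomial over $\sS$ in its dots, symmetric in those of each jump. Then
\begin{equation}\label{unique}
z'\in Z_\lambda,\quad Gz'=g\quad\Longrightarrow\quad z'=g\in\sS .
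\end{equation}
Indeed, there are 2-morphisms $\iota:1_\lambda\to G^*G$ and $\rho:G^*G\to1_\lambda$ with $\rho\circ\iota=1$. So $z'=\rho\circ G^*g\circ\iota$ is tautological, and we conclude by the injectivity of $\Phi$. In particular, $z_J$ and $g_J$ in \eqref{transport} are unique and depend linearly on $z$.

\begin{Defn}
An element $z\in Z_\sigma$ \emph{commutes with} a 1-morphism $G:\sigma\to\sigma$ if $zG=Gz$. It is \emph{$i$-flat} if it commutes with $F_iE_i1_\sigma$.
\end{Defn}

The 1-morphisms commuting with $z$ are closed under composition, direct sums and summands. So, by (U2), we may use $E_iF_i1_\sigma$ instead in the definition. An $i$-flat element commutes with every word of weight zero in $E_i,F_i$. Indeed, such a word is a summand of a sum of words $F_i^jE_i^j1_\sigma$, and these are summands of $(F_iE_i)^j1_\sigma$ if $\sigma_i\ge0$. The case $\sigma_i\le0$ is the mirror image. By \eqref{slide}, an element of $\sS$ which does not involve $S_i$ is $i$-flat.

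\begin{Lemma}\label{flat}
Let $z\in Z_\sigma^d$. Below, $J$ denotes a jump of color $i$ with target $\sigma$.
\begin{itemize}
\item[(1)] If $z$ is $i$-flat, then $g_J=0$ and $z_J$ is $i$-flat.
\item[(2)] There is $f\in\sS^d$ such that $z-f$ is $i$-flat, and such that $f$ involves $S_j$, $j\ne i$, only if some $g_J$ does.
\item[(3)] If $g_J=0$ for one $J$ of positive size, then $z$ is $i$-flat.
\item[(4)] If $z$ is $j$-flat and $j\ne i$, then $z_J$ is $j$-flat and $g_J$ does not involve $S_j$.
\end{itemize}
\end{Lemma}
\begin{proof}
(1) Take $\iota,\rho$ as above for $G=J$, and put $z'=\rho\circ J^*zJ\circ\iota$. Since $z$ commutes with $JJ^*$,
\[
Jz'=J\rho\circ JJ^*zJ\circ J\iota=J\rho\circ zJJ^*J\circ J\iota=zJ .
\]
So $g_J=0$ and $z_J=z'$. Taking mates gives $J^*z=z'J^*$. Hence $z'$ commutes with $J^*J$. If $J$ has positive size, then $J^*J$ has $F_iE_i$ or $E_iF_i$ as a summand, by (U5). If $J$ has size zero, then $z'=z$.

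(2) We treat $\sigma_i\ge0$. The other case is the mirror image, with $S$ replaced by $-S$. Write $zF_i=F_iz'+g(S;x)$ and $z'F_i=F_iz''+g'(S;x)$ as in \eqref{transport}. Then
\[
zF_iF_i-F_iF_iz''=g(S+x_2;x_1)+g'(S;x_2).
\]
The left side commutes with the crossing, so the right side is symmetric in $x_1,x_2$. Putting $x_1=0$ in this symmetry gives $g'=g$. It follows that
\[
g_k(S;x_1,\dots,x_k)=\sum_{a=1}^kg(S+x_{a+1}+\dots+x_k;x_a)
\]
is symmetric in the $x_a$. It becomes $g_{k-1}$ when $x_k=0$. Let $S^\circ$ denote $S$ with $S_i=0$. There is then a unique $f\in\sS^d$ with $f(S^\circ+x_1+\dots+x_k)=g_k(S^\circ;x_1,\dots,x_k)$ for all $k$. By construction, $f(S+x)-f(S)=g(S;x)$. So $(z-f)F_i=F_i(z'-f)$. This identity and its mate show that $z-f$ commutes with $F_iE_i$.

(3) Take $f$ as in (2). Applying (1) to $z-f$ gives $f(S\pm X)-f(S)=g_J=0$. By \eqref{free}, $f$ does not involve $S_i$. So $f$ is $i$-flat, and hence so is $z$.

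(4) Up to mirror image, $J=F_i^{(m)}1_\lambda$. For $k\gg0$, all four factors in
\[
E_j^{(k)}F_i^{(m)}1_{\lambda-k\alpha_j}\cong F_i^{(m)}E_j^{(k)}1_{\lambda-k\alpha_j}
\]
are jumps. By (U2), the isomorphism respects the dots $X$ on $F_i^{(m)}$ and the dots $Y$ on $E_j^{(k)}$. Move $z$ to the right through each side by \eqref{transport}. By (1), the factor $E_j^{(k)}$ on the left side contributes no polynomial. We obtain
\[
z_1+g(S;X)=z_2+g'(S;Y)+g_J(S-Y;X).
\]
Here $z_1,z_2$ are central elements at the source, $g(S;0)=0$, and $g'$ is the polynomial in \eqref{transport} for $z_J$ and $E_j^{(k)}$. By \eqref{unique}, $z_1-z_2\in\sS$, and we have an identity of polynomials. Setting $X=Y=0$ gives $z_1=z_2$. Setting $X=0$ then gives $g'=0$, so $z_J$ is $j$-flat by (3). Finally, $g_J(S-Y;X)=g(S;X)$ is independent of $Y$, and \eqref{free} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}(1)]
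Injectivity is Lemma~\ref{weights}. We prove $Z^d_\sigma=\sS^d$ for all $\sigma$ by induction on $d$. For $d\le0$ this is Corollary~\ref{neg} and Proposition~\ref{zero}.

Let $d>0$ and $z\in Z_\sigma^d$. Apply Lemma~\ref{flat}(2) to one color after another. By Lemma~\ref{flat}(4), each correction preserves flatness for the earlier colors. So, after subtracting an element of $\sS^d$, we may assume that $z$ is $i$-flat for all $i$.

Consider all central elements of degree $d$, in all weights, which are flat for every color. By Lemma~\ref{flat}(1) and (4), they satisfy $zJ=Jz_J$ for every jump, and $z_J$ is again such an element. By \eqref{kill} they kill every $P_w$. Proposition~\ref{vanish} shows that they are zero.

The center of $\C_\sigma$ is therefore $\prod_d\sS^d=\widehat\sS$. This ring is local, so $\C_\sigma$ is a block.
\end{proof}

\section{Proof of Theorem~\ref{main}}
By adjunction, $\Phi$ maps onto $N$ for all pairs of words if it does so for the pairs $(1_\lambda,G)$. We argue by induction on the length $2m$ of $G$. By (U2), moving a letter $E$ past a letter $F$ changes $G$ only by adding or removing shorter summands. In the inductive step we may therefore take $G=E_\bj F_\bi$ or $G=F_\bi E_\bj$, whichever is more convenient.

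\subsection{Rotation}
\begin{Lemma}\label{rotate}
Suppose that $N(1,G)$ is tautological, in all weights, for words $G$ of length less than $2m$. Let $(G_1,G_2)$ be $(E_\bj,F_\bi)$ or $(F_\bi,E_\bj)$, where $G_1G_2$ has weight zero and length $2m$. Let $G_2$ go from $\lambda$ to $\lambda'$. For each $\theta\in N^d(1_\lambda,G_1G_2)$ there is a homogeneous $\theta'\in N(1_{\lambda'},G_1G_2)$ with the following properties.
\begin{itemize}
\item[(1)] If $\theta'$ is tautological, so is $\theta$. If $\theta'$ is tautological on $G_2M$, then $\theta$ is tautological on $M$.
\item[(2)] If $G_2=F_\bi$ and $\lambda'=\lambda-\gamma$, then $\theta'$ has degree $d+2(\lambda,\gamma)-(\gamma,\gamma)$.
\end{itemize}
\end{Lemma}
\begin{proof}
By biadjunction, there is a unique $\theta''\in N(1_{\lambda'},G_2G_1)$ such that $\theta$ is the composite
\[
1_\lambda\xrightarrow{\ \mathrm{cup}\ }G_2^*G_2\xrightarrow{\ G_2^*\theta''G_2\ }G_2^*G_2G_1G_2\xrightarrow{\ \mathrm{cap}\,G_1G_2\ }G_1G_2 .
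\]
The value of this composite on $M$ involves only the value of $\theta''$ on $G_2M$. In case (2), the cup and the cap each have degree $\frac12(\gamma,\gamma)-(\lambda,\gamma)$, by (U1).

By (U2), there is an isomorphism $G_2G_1\oplus K\cong G_1G_2\oplus K'$ of degree $0$, where $K,K'$ are sums of shifted shorter words. Let $\theta'$ be the component of $\theta''$ in $G_1G_2$. The component in $K'$ is tautological by hypothesis, and both assertions follow.
\end{proof}

\begin{Cor}\label{highest}
If $\nu=0$ and $\mu$ satisfies {\rm(Z)}, then all natural transformations between words are tautological. The mirror image also holds.
\end{Cor}
\begin{proof}
Here $\Nat=N$, since each weight subcategory is the module category of a finite dimensional algebra. The case $m=0$ is (Z). For $m>0$, apply Lemma~\ref{rotate} repeatedly with $G_2=E_\bj$. After finitely many steps the weight subcategory is zero.
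\end{proof}

\subsection{Affine type}
In this subsection we assume the hypotheses of Theorem~\ref{general}(2). Rotation no longer terminates, because every weight in $\kappa+Q$ occurs. We use it instead to move far in the direction $-\delta$, while keeping the number of letters $E$ bounded.

Let $\cB$ be the full subcategory of $\cH$ with objects $F_\bl P$.

\begin{Lemma}\label{B}
\begin{itemize}
\item[(1)] Every natural transformation between words is tautological on $\cB$.
\item[(2)] Fix $\lambda\in\kappa+Q$, $d$, and the letters of $G,G'$. For $n\gg0$, no non-zero element of $U(G1_{\lambda-n\delta},G'1_{\lambda-n\delta})$ of degree at most $d$ vanishes on $\cB$.
\item[(3)] For $M\in\cB$, the endomorphism $x^{\nu_i}$ of $E_iM$ factors through a finite direct sum of objects of $\cB$.
\end{itemize}
\end{Lemma}
\begin{proof}
By (U3) and the defining relations, $\End(F_\beta P)$ is a quotient of $R_\beta^\mu$. By Theorem~\ref{tpc}, $F_\beta P\cong\Delta(v_{-\nu}\boxtimes F_\beta v_\mu)$, so the two algebras have the same dimension. Hence $\cB$ is identified with the corresponding subcategory of $\cH(\mu|0)$, with weights shifted by $\nu$. The identification respects the functors $F_\bi$ and the action of $R_\gamma\otimes\sS$. That subcategory generates $\cH(\mu|0)$ under sums and summands.

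By Lemma~\ref{reduce}, it suffices to prove (1) and (2) for words in the $F_i$. Then (1) is Corollary~\ref{highest}. Part (2) follows from Proposition~\ref{faithful} for $\cH(\mu|0)$ and the last assertion of Lemma~\ref{weights}, since $\langle h_i,\delta\rangle=0$ for all $i$.

For (3), work modulo the morphisms which factor through sums of objects of $\cB$. By (U2), $E_iF_\bl P$ is then isomorphic to $F_\bl E_iP$, compatibly with the dot on $E_i$. On the latter object $x^{\nu_i}=0$.
\end{proof}

\begin{Lemma}\label{deep}
Fix $\lambda\in\kappa+Q$, a word $G$ of weight zero, and integers $d,e$. For $n\gg0$, every homogeneous $\theta\in N(1_{\lambda-n\delta},G)$ of degree at most $d$ is tautological on the set of objects $E_\bk F_\bl P$ of weight $\lambda-n\delta$ with $\bk$ of length at most $e$.
\end{Lemma}
\begin{proof}
By Lemma~\ref{B}(1), we may assume that $\theta$ vanishes on $\cB$. We show that $\theta E_\bk$ vanishes on $\cB$, by induction on the length of $\bk$.

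Suppose that it does. By Lemma~\ref{B}(1), $\theta E_\bk E_i$ agrees on $\cB$ with some $\phi\in U(E_\bk E_i,GE_\bk E_i)$ of the same degree. By Lemma~\ref{B}(3) and the naturality of $\theta E_\bk$, the element $\phi\circ E_\bk x^{\nu_i}$ vanishes on $\cB$. By Lemma~\ref{B}(2), it is zero if $n$ is large. In (U3) we may place the dots of the relevant strand at this endpoint, so composition with $E_\bk x$ is injective on $U$. Hence $\phi=0$.

Only finitely many pairs $(\bk,i)$ occur, so one bound on $n$ serves for all of them and for all $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}(2)]
Passing to the mirror image if necessary, we may assume that $(\kappa,\delta)\le0$. The map $\Phi$ is injective, so we must show that its image is $N$. The case $m=0$ is Theorem~\ref{general}(1).

Let $m>0$ and $\theta\in N^d(1_\lambda,E_\bj F_\bi)$, where $F_\bi$ has weight $-\gamma$. Let $M$ be a finite direct sum of objects of $\cH$ of weight $\lambda$. Applying Lemma~\ref{rotate} $n$ times gives $\theta_n\in N(1_{\lambda-n\gamma},E_\bj F_\bi)$. We claim that $\theta_n$ is tautological on $F_\bi^nM$ for $n\gg0$.

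If $\gamma$ is not a multiple of $\delta$, then $(\gamma,\gamma)>0$. The sections of a $\Delta$-flag of $F_\bi^nM$ belong to strata $(\xi,\lambda-n\gamma-\xi)$, with $\xi$ in a finite set independent of $n$. The weights $\eta$ of $V(\mu)$ satisfy $(\eta,\eta)\le(\mu,\mu)$ \cite[Proposition~11.4]{Kac}. Hence $F_\bi^nM=0$ for $n\gg0$.

If $\gamma$ is a multiple of $\delta$, then $\deg\theta_n=d+2n(\kappa,\gamma)\le d$. Moreover, $F_\bi^nM$ is a summand of a sum of objects $E_\bk F_\bl P$, with the length of $\bk$ bounded independently of $n$. So Lemma~\ref{deep} proves the claim.

Thus $\theta$ is tautological on every $M$. The elements of $U^d(1_\lambda,E_\bj F_\bi)$ which agree with $\theta$ on $M$ form a non-empty affine subspace of a finite dimensional space. These subspaces decrease as $M$ grows, so they have a common point.
\end{proof}

\subsection{Type $A_\infty$}
The next argument passes to a highest weight subrepresentation for a finite subdiagram. This idea comes from the double centralizer arguments for tensor product categorifications in \cite{LW}.

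\begin{Prop}\label{finite}
Suppose that $\II$ is of type $A_\infty$, and that {\rm(Z)} holds for all dominant weights of all its finite intervals. Let $M$ be a finite direct sum of objects of $\cH$ of weight $\lambda$. Then every natural transformation $\theta:G1_\lambda\to G'1_\lambda$ is tautological on $M$.
\end{Prop}
\begin{proof}
Choose a finite interval $K$ containing all colors in $G$, $G'$ and the words defining $M$. Let $w$ be the longest element of its Weyl group. Then $E_iP_w=0$ for $i\in K$, so the weight $\Lambda$ of $P_w$ is dominant for $K$. By \eqref{kill}, bubbles and elements of $\sS$ of positive degree vanish on $P_w$. By the universal property of the minimal categorification \cite[\S5.1]{Ro}, $P_w$ defines a morphism from the 2-representation $\cH_K(\Lambda|0)$ for $K$ to $\C$. By \eqref{slide}, it respects the actions of symmetric functions.

This morphism is fully faithful. By adjunction, it suffices to consider morphisms from the generator to its image under a word of weight zero. By (U2), that image is a summand of a sum of copies of the generator. So the assertion follows from $\End(P_w)=\Bbbk$.

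By Corollary~\ref{highest}, there is a tautological $\phi$ such that $\theta-\phi$ vanishes on all objects $HP_w$ of weight $\lambda$, with $H$ a word in the colors of $K$. By Theorem~\ref{tpc}, $P$ is a subquotient of some $F_\bl P_w$ with colors in $K$. So $M$ is a subquotient of a sum of such objects $HP_w$, and $\theta-\phi$ vanishes on $M$.
\end{proof}

\subsection{The algebra $A$}
\begin{proof}[Proof of Theorem~\ref{main}]
Put $\mu=\omega_{\mathbf u}$ and $\nu=\omega_{\mathbf u'}$. By \cite[Theorems~A and~B]{BSW}, $A$ is isomorphic to the algebra of $\cH(\mu|\nu)$, compatibly with the functors $E_i,F_i$. Under this isomorphism, words correspond to the idempotents of the simultaneous generalized eigenspaces of the dots of $A$. The dots of $\UU$ correspond to the nilpotent parts of the dots of $A$.

The center of a degenerate cyclotomic Hecke algebra consists of the symmetric polynomials in its polynomial generators \cite{Br1}. By the isomorphism of \cite{BK}, (Z) therefore holds for all dominant weights of the components of $\II$ and, when $p=0$, of their finite intervals.

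Suppose that $\II$ is connected. Every finitely generated module is a quotient of a finite sum of objects of $\cH$. On such a sum, only finitely many homogeneous components of a natural transformation are non-zero. So (1) follows from Proposition~\ref{finite} if $p=0$, from Corollary~\ref{highest} if $\mu$ or $\nu$ is zero, and from Theorem~\ref{general}(2) otherwise.

In general, crossings between different components of $\II$ are invertible. By (U3) and the defining relations, $\cH$ is equivalent to the tensor product of the categories $\cH_c$ attached to the components. The words and the spaces $U$ decompose accordingly. Take full subcategories $\mathcal M_c\subset\cH_c$ with finitely many objects. Natural transformations on $\mathcal M_c$ form a finite dimensional space. By the Mittag-Leffler argument, there are finite $\mathcal M'_c\supset\mathcal M_c$ such that every transformation on $\mathcal M_c$ which extends to $\mathcal M_c'$ extends to $\cH_c$. A natural transformation on $\bigotimes_c\mathcal M'_c$ is a sum of tensor products of natural transformations on the $\mathcal M_c'$. By the connected case, its restriction to $\bigotimes_c\mathcal M_c$ is tautological. This proves (1).

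Suppose that $p>0$ and $\II_{\mathbf u}=\II_{\mathbf u'}$. Then every component satisfies the hypotheses of Theorem~\ref{general}. So $\Phi$ is injective, being a tensor product of injective maps. Each $U^d$ is finite dimensional, so (1) implies that it maps onto $N^d$, as at the end of the proof of Theorem~\ref{general}(2).

For the other parameters, $\C_\lambda=0$ for some $\lambda\in\kappa+Q$, and then $\Phi$ is not injective. Indeed, if $p=0$, then $|\lambda_i|$ is bounded on the weights of $\tilde V(-\nu)\otimes V(\mu)$. If $i$ lies in only one of $\II_{\mathbf u},\II_{\mathbf u'}$, then one of $\kappa\pm\alpha_i$ is not a weight. This proves (2).

Finally, (1) shows that $Z^0_\lambda$ consists of scalars. By Corollary~\ref{neg}, the center $\prod_{d\ge0}Z^d_\lambda$ of a non-zero $\C_\lambda$ is a local ring. This proves (3).
\end{proof}

A \emph{graded projective functor} is a summand of a finite sum of shifted words acting on $\C$. The morphisms between such functors are the natural transformations of degree $0$. Let $\dot U$ be Lusztig's modified quantum group of $\g$ over $\mathbb Z[q,q^{-1}]$.

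\begin{Cor}\label{K0}
Assume that $p>0$ and $\II_{\mathbf u}=\II_{\mathbf u'}$, and let $\lambda,\lambda'\in\kappa+Q$. The action gives a bijection between the isomorphism classes of indecomposable 1-morphisms $\lambda\to\lambda'$ in the graded Karoubi envelope of $\UU$ and those of indecomposable graded projective functors $\C_\lambda\to\C_{\lambda'}$. The split Grothendieck group of these functors is $1_{\lambda'}\dot U1_\lambda$.
\end{Cor}
\begin{proof}
By Theorem~\ref{main}(2), $N=U$. The quotient of $\Hom_\UU$ by the bubbles of positive degree equals the quotient of $U$ by $\sS^{>0}$. In each endomorphism algebra, the degree zero parts of these two ideals are nilpotent, because the gradings are bounded below. So idempotents and isomorphisms of degree $0$ lift from the common quotient on both sides. This gives the bijection. The last assertion follows from the categorification theorem for $\dot U$ \cite{KL3,We2}.
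\end{proof}

\end{document}
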